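\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\title{On low-discrepancy sequences and $(t,m,s)$-nets\\ that are dominated by Monte Carlo}
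\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the accuracy of quasi-Monte Carlo methods can be combined with the finite-sample guarantees of the Monte Carlo method. For every $\eps\in(0,1]$ we construct a random sequence in $[0,1)^s$ whose first $n$ points have star discrepancy $O((\log n)^{3s/2}/(\eps n))$, and whose integration error is smaller in the convex order than $1+\eps$ times the Monte Carlo error. The comparison holds for every $n$, every $s\ge2$ and every integrable function, scalar or vector-valued. Thus Monte Carlo bounds on variances, moments, exponential moments and expected suprema all carry over with a factor $1+\eps$. We also construct scrambled $(t,m,s)$-nets in base 2, with $t=O(\log m)$, that are dominated by a constant multiple of the Monte Carlo error and satisfy Hoeffding's inequality with nearly its classical constant. Finally, we prove that the factor $1/\eps$ in the discrepancy is necessary, and that no randomization of nets with a fixed base and bounded $t$ is dominated in this sense.
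\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo methods estimate an integral $\mu(f)$ over $[0,1)^s$ by the average $\hat\mu_n$ of $f$ over $n$ points that are individually uniform and collectively of low discrepancy. For well-behaved integrands they converge much faster than the Monte Carlo estimator $\hat\mu_{mc,n}$; see \cite{DP,Ow95,Ow97b}. In an application, however, one seldom knows whether $f$ is well behaved, or whether $n$ is large enough for the asymptotics to apply. It is therefore important to know how much can be lost by giving up independent sampling.

Most answers to this question concern the variance. For scrambled nets it exceeds the Monte Carlo variance by at most a constant factor \cite{Ow97a}, and this factor is at most $2^{t+s-1}$ for digital nets in base 2 \cite{PO}. Lemieux \cite{Lem} proposed to remove the factor, for suitable integrands, by proving that the points are negatively dependent. Wiart, Lemieux and Dong \cite{WLD} determined when this works. They showed that a scrambled digital $(t,m,s)$-net with stratified one-dimensional projections is pairwise negative orthant dependent exactly when $t=0$, and deduced that scrambled $(0,s)$-sequences do no worse than Monte Carlo on bounded quasi-monotone functions. This requires a base that grows with $s$, and it covers a narrow class of integrands. Being a statement about pairs of points, it also gives no exponential tail bound.

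Tail bounds for the number of points in a test set follow from negative dependence of all orders. This has led to discrepancy bounds of order $\sqrt{s/n}$ for Latin hypercube samples and related schemes \cite{GH,WGH}, but the relevant property does not hold in general for scrambled nets in its strict form \cite{DG}. A single notion that covers variances, higher moments and exponential moments is the convex order. Hoeffding \cite{Hoe} used it to transfer inequalities from sampling with replacement to sampling without replacement. It is a demanding notion: even stratified sampling is not always smaller than Monte Carlo in this order \cite{GRS}.

Another line of work starts from independent points and improves them. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR} obtained discrepancy $(\log n)^{O(s)}/n$ by rejecting a small fraction of the points, guided by Haar coefficients. Ezeunala, Jha and Jiang \cite{EJJ} reached $(\log n)^{s+1}/n$ with a linear feedback rule, and Smirnov and Vershynin \cite{SV} treated arbitrary distributions by moving a few points. Bansal and Jiang \cite{BJ} combined Monte Carlo and quasi-Monte Carlo bounds on the mean squared error, up to logarithmic factors. To our knowledge, no comparison of the whole error distribution with that of Monte Carlo has been available for a scheme with discrepancy $n^{-1+o(1)}$.

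Here we prove such a comparison. For $0<\eps\le1$, Theorem \ref{thm:seq} gives an infinite random sequence whose first $n$ points have star discrepancy at most $C_s(\log n)^{3s/2}/(\eps n)$ and satisfy
\begin{equation}\label{eq:main}
\E\,\varphi\big(\hat\mu_n-\mu(f)\big)\;\le\;\E\,\varphi\big((1+\eps)(\hat\mu_{mc,n}-\mu(f))\big)
\end{equation}
for all $n$ and $d$, all integrable $f:[0,1)^s\to\R^d$ and all convex $\varphi:\R^d\to\R$. Neither monotonicity nor smoothness is assumed, and the factor $1+\eps$ does not depend on $s$. Theorem \ref{thm:net} gives exact $(t,m,s)$-nets in base 2, with $t=O(\log m)$, that satisfy \eqref{eq:main} with a constant factor. Their variance bound and their Hoeffding bound are arbitrarily close to those of Monte Carlo, and their error is of order $n^{-3/2+o(1)}$ for smooth integrands. Theorem \ref{thm:lower} shows that $\eps$ cannot be taken to be zero and that $t$ cannot stay bounded. Thus pairwise negative dependence of digital nets requires $t=0$, whereas domination in the convex order requires $t\to\infty$.

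Our sequence is generated by a feedback on Haar coefficients, an idea that comes from \cite{DFGR,EJJ}. Our nets use switchable configurations, in the spirit of the absorbers of design theory \cite{Kee}. The main new ingredient is the way they are analyzed. Both constructions essentially remove the low-order Haar component from a Monte Carlo sample. This projection is a product of commuting projections, one for each partition into elementary intervals, and each factor can be realized, at a small cost, as a conditional expectation of a new independent sample.

Section \ref{sec:prel} fixes the notation and sets up an approximate version of the convex order. Section \ref{sec:proj} treats projections of a Monte Carlo sample, and Section \ref{sec:constr} contains the two constructions. Consequences and lower bounds are derived in Section \ref{sec:use}, and Section \ref{sec:conc} lists open questions. Two concentration estimates are proved in the appendix.

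\section{Preliminaries}\label{sec:prel}

We first recall nets and Haar projections, then define domination, and finally develop the tools used to prove it.

\subsection{Background on nets and Haar projections}\label{sec:back}

Throughout, $s\ge2$, the set $\N$ contains 0, and $\lambda$ is Lebesgue measure on $[0,1)^s$. The letter $C$ denotes constants that depend only on $s$. Point sets are multisets. We identify a point set with its counting measure, and a density with the measure it defines. For a finite signed measure $\nu$ we write
\[
\nu f=\int f\,d\nu,\qquad \nu^\circ=\nu-\nu([0,1)^s)\lambda,
\]
and $|\nu|$ is the total mass of $\nu$ when $\nu\ge0$. The estimator based on an $n$-point set $P_n$ then satisfies $n(\hat\mu_n-\mu(f))=P_n^\circ f$. The star discrepancy is $D^*(P_n)=n^{-1}\sup_B|P_n^\circ(B)|$, where $B$ ranges over the anchored boxes $[\mathbf 0,\bx)$.

For $\bk\in\N^s$ let $|\bk|=k_1+\dots+k_s$; inequalities between such vectors are understood coordinatewise. An \emph{elementary $\bk$-interval in base $b$} is a set $\prod_j[a_jb^{-k_j},(a_j+1)b^{-k_j})$ with integers $0\le a_j<b^{k_j}$. A set of $b^m$ points is a \emph{$(t,m,s)$-net in base $b$} if each elementary $\bk$-interval with $|\bk|=m-t$ contains $b^t$ of them. We do not require $t$ to be minimal. Until Section \ref{sec:use} the base is 2, and elementary $\bk$-intervals are called \emph{$\bk$-cells}.

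A \emph{randomization} is a random $\lambda$-preserving map $\tau$ of the cube such that $\tau(\bx)$ is uniform for every $\bx$. Nested uniform scrambling \cite{Ow95} is a randomization, and it almost surely maps a net to a net with the same parameters. A uniform shift modulo 1 is another one. It multiplies $D^*$ by at most $4^s$, since a shifted anchored box is a union of at most $2^s$ boxes.

Let $A_\bk\nu=2^{|\bk|}\sum_I\nu(I)1_I$, where $I$ ranges over the $\bk$-cells. Let $\bk^-$ be obtained by lowering each nonzero entry of $\bk$ by one, and put $\chi_\bk(\bx)=\prod_{j:k_j\ge1}(-1)^{x_{j,k_j}}$, where $x_{j,r}$ is the $r$th binary digit of $x_j$. The \emph{Haar projections} are
\[
\Delta_\bk\nu=2^{|\bk^-|}\chi_\bk\sum_R\Big(\int_R\chi_\bk\,d\nu\Big)1_R,\qquad
Q_\ell=\sum_{|\bk|=\ell}\Delta_\bk,\qquad \Pi_\ell=\sum_{|\bk|\le\ell}\Delta_\bk,
\]
where $R$ ranges over the $\bk^-$-cells. We have $\Delta_\bk^2=\Delta_\bk$, $\Delta_\bk\Delta_\bi=0$ for $\bi\ne\bk$, and $A_\bk=\sum_{\bi\le\bk}\Delta_\bi$. On $L^2$ these are all orthogonal projections. It follows that
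\begin{equation}\label{eq:prod}
\Id-\Pi_\ell=\prod_{|\bk|=\ell}(\Id-A_\bk).
\end{equation}
A set $P_n$ of $n=2^m$ points is a $(t,m,s)$-net exactly when $\Delta_\bk P_n=0$ for $1\le|\bk|\le m-t$, that is, when $(\Id-\Pi_{m-t})P_n=P_n^\circ$. For a point $\bx$ and an anchored box $B$, the definition gives
\begin{equation}\label{eq:norms}
\|\Delta_\bk\delta_\bx\|_\infty\le2^{|\bk|},\qquad\|\Delta_\bk\delta_\bx\|_2^2\le2^{|\bk|},\qquad
\|\Delta_\bk1_B\|_\infty\le1,\qquad\|\Delta_\bk1_B\|_2^2\le2^{-|\bk|}.
\end{equation}
At most $(\ell+1)^{s-1}$ vectors satisfy $|\bk|=\ell$, and at most $m^s$ satisfy $|\bk|<m$.

\subsection{Convex order concepts}

A \emph{sampling scheme} is a random point set each of whose points is uniform on $[0,1)^s$. We write $Z_n=\sum_{i=1}^n(\delta_{\bU_i}-\lambda)$, where the $\bU_i$ are independent and uniform, and $Z'_n$ for the same measure built from a second, independent sample. The total variation of every random signed measure considered below has an expectation bounded by a multiple of $\lambda$. Hence all the expectations that we write are well defined, possibly equal to $+\infty$.

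\begin{defi}\label{def:dom}
For random signed measures $\xi$ and $\zeta$ we write $\xi\cx\zeta$ if $\E\varphi(\xi f)\le\E\varphi(\zeta f)$ for all $d\ge1$, all integrable Borel functions $f:[0,1)^s\to\R^d$ and all convex $\varphi:\R^d\to\R$. A sampling scheme $P_n$ is \emph{$c$-dominated} if $P_n^\circ\cx cZ_n$.
\end{defi}

Thus \eqref{eq:main} says that $P_n$ is $(1+\eps)$-dominated. The order $\cx$ is preserved by sums of independent terms, as one sees by replacing one term at a time.

\subsection{Tools to establish domination}

By Jensen's inequality, a conditional expectation of $\zeta$ is smaller than $\zeta$ in the convex order; see \cite{Str} for the converse. Our couplings fail with a small probability, so we allow an error term.

\begin{defi}
For $\delta\ge0$ we write $\xi\preceq_\delta\zeta$ if copies of $\xi$ and $\zeta$, and a random positive measure $\nu$, can be defined on one probability space so that
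\[
\xi=\E[\,\zeta+\nu^\circ\mid\xi\,]\qquad\text{and}\qquad\E\nu\le\delta\lambda .
\]
\end{defi}

By the tower property it suffices that $\xi=\E[\zeta+\nu^\circ\mid\cF]$ for some $\sigma$-field $\cF$. Clearly $\xi\preceq_0\zeta$ implies $\xi\cx\zeta$. In all lemmas and propositions of Sections \ref{sec:prel}--\ref{sec:constr}, the letter $m$ denotes a positive integer and
\begin{equation}\label{eq:N}
N=2^m\ge3m^s .
\end{equation}
This holds for all $m\ge m_0(s)$, and it forces $N\ge256$.

\begin{lemma}\label{lem:rules}
The relation $\preceq$ obeys the following rules.
\begin{enumerate}
\item[(i)] If $\xi\preceq_\delta\zeta$ and $\zeta\preceq_{\delta'}\zeta'$, then $\xi\preceq_{\delta+\delta'}\zeta'$.
\item[(ii)] If $\xi_j\preceq_{\delta_j}\zeta_j$, the $\xi_j$ are independent and the $\zeta_j$ are independent, then $\sum_j\xi_j\preceq_{\sum_j\delta_j}\sum_j\zeta_j$.
\item[(iii)] If finitely many $\xi_j$, with any joint law, satisfy $\xi_j\preceq_\delta\zeta$, and if $a_j\ge0$ have sum $a$, then $\sum_ja_j\xi_j\preceq_{a\delta}a\zeta$.
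\item[(iv)] If $\zeta$ and $\zeta'$ are independent with mean zero and $0\le a\le1$, then $a\zeta\preceq_0\zeta\preceq_0\zeta+\zeta'$. Also $Z_{n'}\preceq_0(n'/n)Z_n$ for $n'\ge n$.
\item[(v)] Let $T$ be the sum of the $\Delta_\bk$ over a set of vectors with $|\bk|<m$ that contains $\mathbf 0$. If $\rho$ is a random positive measure with $\E\rho\le\delta\lambda$, then $(\Id-T)\rho=\nu^\circ$ for a random positive measure $\nu$ with $\E\nu\le N^2\delta\lambda$. Consequently $\xi\preceq_\delta\zeta$ implies $(\Id-T)\xi\preceq_{N^2\delta}(\Id-T)\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite signed measures form a standard Borel space, so conditional laws exist. For (i), start from the first coupling $(\xi,\zeta,\nu)$ and draw $(\zeta',\nu')$ from its conditional law given $\zeta$. The error term is $\nu+\nu'$. For (ii), take the product of the couplings. For (iii), choose an independent index $j$ with probability $a_j/a$, draw $(\zeta,\nu)$ from its conditional law given $\xi_j$, and multiply by $a$. In (iv), the relations $0\preceq_0\zeta\preceq_0\zeta+\zeta'$ are immediate. The other two follow from (iii), since $(n/n')Z_{n'}$ is the average of the centered counting measures of the $n$-point subsets of the sample.

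For (v), the density $T\rho$ has integral $|\rho|$ and is bounded by $m^sN|\rho|$, by \eqref{eq:norms}. So $\nu=\rho-T\rho+m^sN|\rho|\lambda$ is positive and $\nu^\circ=\rho-T\rho$. Moreover $\E\nu\le(1+2m^sN)\delta\lambda\le N^2\delta\lambda$. The last assertion follows because $(\Id-T)\rho^\circ=(\Id-T)\rho$.
\end{proof}

The error term can be removed by discarding an event of small probability.

\begin{lemma}\label{lem:clean}
Let $\zeta=Z_n+aZ'_r$ with $n\ge1$ and $a,r\ge0$. Suppose that $\xi\preceq_{\alpha^2}\zeta$, where $0<\alpha<1$. Then there is an event $G_0$, determined by $\xi$, with $\Pr(G_0)\ge1-\alpha$ and the following property. Suppose that $\xi=\theta P_n^\circ$ on an event $G\subseteq G_0$ of positive probability, where $P_n$ is a random point set and $\theta>0$ is a constant. Let $\tilde P_n$ be obtained by conditioning $P_n$ on $G$ and applying an independent randomization. Then $\tilde P_n$ is a sampling scheme and
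\[
\tilde P_n^\circ\cx\frac{1+\alpha}{\theta\Pr(G)}\,\zeta .
\]
\end{lemma}

\begin{proof}
Put $\bar\nu=\E[\nu\mid\xi]$, so that $\xi=\E[\zeta\mid\xi]+\bar\nu^\circ$. Let $G_0=\{|\bar\nu|\le\alpha\}$. Markov's inequality gives $\Pr(G_0)\ge1-\alpha$.

Assume first that $\varphi\ge0$ and $\varphi(0)=0$, and write $\Phi(\cdot)=\varphi(\cdot f)$. On $G_0$, the measure $\bar\nu^\circ/\alpha=\int\delta_\bx^\circ\,d\bar\nu(\bx)/\alpha$ is a mixture of the measures $\delta_\bx^\circ$ and $0$. Therefore
\[
\E[\Phi(\bar\nu^\circ/\alpha)1_{G_0}]\le\frac1\alpha\,\E\int\Phi(\delta_\bx^\circ)\,d\bar\nu(\bx)\le\alpha\,\E\Phi(Z_1)\le\E\Phi(\zeta).
\]
The measure $\xi/(1+\alpha)$ is a convex combination of $\E[\zeta\mid\xi]$ and $\bar\nu^\circ/\alpha$. Hence $\E[\Phi(\xi/(1+\alpha))1_{G_0}]\le\E\Phi(\zeta)$. Let $c=(1+\alpha)/(\theta\Pr(G))$. Since $\Phi(\Pr(G)\,\cdot)\le\Pr(G)\Phi(\cdot)$, we get
\[
\E[\Phi(P_n^\circ/c)\mid G]\le\E[\Phi(\xi/(1+\alpha))1_G]\le\E\Phi(\zeta).
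\]
Apply this to $f\circ\tau$ for each value of the randomization $\tau$, and note that $\zeta(f\circ\tau)$ has the same law as $\zeta f$. This gives $\E\Phi(\tilde P_n^\circ/c)\le\E\Phi(\zeta)$. Both $\tilde P_n^\circ f$ and $\zeta f$ have mean zero. The inequality therefore extends to every convex $\varphi$, by subtracting an affine function that supports $\varphi$ at 0.
\end{proof}

We will use this lemma with $\alpha=N^{-4}$, $\Pr(G)\ge1-N^{-2}$ and $\theta=e^{-\eps/4}$, where $N^{-1}\le\eps\le1$. In that case
\begin{equation}\label{eq:const}
\frac{1+\alpha}{\theta\Pr(G)}\le e^{\eps/2}\le1+\eps .
\end{equation}

\section{Projections of a Monte Carlo sample}\label{sec:proj}

In this section we show that removing the low-order Haar component of $Z_r$ costs almost nothing in the convex order. We begin with a single partition. A point set that is uniform inside the cells can be topped up to an independent sample whose cell counts are drawn afresh. On average, the added points cancel the original cell counts.

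\begin{lemma}\label{lem:refill}
Let $|\bk|<m$ and $r\ge1$. Let $Y$ be a random set of at most $N$ points such that, given the counts $Y(I)$ in the $\bk$-cells, the points are independent and uniform in their cells. Let $H$ be binomial with parameters $(r,2^{-|\bk|})$ and independent of $Y$. If $\Pr(Y(I)>H)\le\beta$ for every $\bk$-cell $I$, then
\[
(\Id-A_\bk)Y\preceq_{N^4\beta}Z_r .
\]
\end{lemma}

\begin{proof}
Let $(H_I)$ be the cell counts of $r$ independent uniform points, drawn independently of $Y$. In each cell $I$, keep $\min(Y(I),H_I)$ points of $Y$, chosen at random. Then add independent uniform points of $I$ until the cell has $H_I$ points. Let $Y'$ be the set of kept points and $S$ the final set. Given all the counts, the points of $S$ are independent and uniform in their cells. Hence $S^\circ$ has the law of $Z_r$. We have
\[
\E[S^\circ\mid Y,Y',(H_I)]=(\Id-A_\bk)Y'+\Big(2^{|\bk|}\sum_IH_I1_I-r\lambda\Big),
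\]
and the last term has mean zero given $Y$. With $\rho=Y-Y'$, it follows that
\[
(\Id-A_\bk)Y=\E[S^\circ+(\Id-A_\bk)\rho\mid Y].
\]
On the cell $I$, the measure $\E\rho$ has density $2^{|\bk|}\E(Y(I)-H_I)_+\le N^2\beta$. Lemma \ref{lem:rules}(v) completes the proof.
\end{proof}

To bound $\beta$, let $H'$ and $H$ be independent binomial variables with means $\vartheta a$ and $a$, where $0<\vartheta<1$. The variable $H'$ may be constant. With $e^z=\vartheta^{-1/2}$,
\begin{equation}\label{eq:chern}
\Pr(H'>H)\le\E e^{z(H'-H)}\le\exp\big(\vartheta a(e^z-1)+a(e^{-z}-1)\big)=\exp\big(-a(1-\sqrt\vartheta)^2\big).
\end{equation}

\begin{prop}\label{prop:proj}
Let $0\le\ell<m$, $0<\eta\le1$, $\Lambda>0$ and $2^\ell\Lambda\le r\le N$. Then
\[
e^{-\eta}(\Id-\Pi_\ell)Z_r\preceq_\delta Z_r,\qquad\text{where}\quad\delta=N^7\exp\Big(-\frac{\Lambda\eta^2}{16m^{2s-2}}\Big).
\]
\end{prop}

\begin{proof}
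Let $\bk_1,\dots,\bk_w$ be the vectors with $|\bk|=\ell$, so that $w\le m^{s-1}$. Put $\vartheta=e^{-\eta/w}$, and note that $1-\sqrt\vartheta\ge\eta/(4w)$. Let $Y$ be obtained by keeping each point of the sample independently with probability $\vartheta$. The conditional expectation of $(\Id-A_{\bk_j})Y$ given the sample is $\vartheta(\Id-A_{\bk_j})Z_r$. By Lemma \ref{lem:refill} and \eqref{eq:chern},
\[
\vartheta(\Id-A_{\bk_j})Z_r\preceq_{N^4\beta}Z_r,\qquad\beta=\exp\big(-\Lambda\eta^2/(16w^2)\big).
\]
Let $D_j=\prod_{i>j}(\Id-A_{\bk_i})$. Then $D_w=\Id$, and for $j<w$ the operator $D_j$ has the form $\Id-T$ of Lemma \ref{lem:rules}(v). Applying $D_j$ to the last display gives
\[
\vartheta D_{j-1}Z_r\preceq_{N^6\beta}D_jZ_r\qquad(1\le j\le w).
\]
Multiply the $j$th relation by $\vartheta^{w-j}$ and combine them by Lemma \ref{lem:rules}(i). The result follows, since $D_0=\Id-\Pi_\ell$ by \eqref{eq:prod} and $w\le N$.
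\end{proof}

\section{Dominated sequences and nets}\label{sec:constr}

We now build point sets whose error measure can be compared with the projections of Section \ref{sec:proj}. In both constructions $0<\eps\le1$ and $\eta=\eps/8$, and $\kappa$ is a sufficiently large constant depending only on $s$.

\subsection{A sequence with delayed feedback}

We first construct $N$ points, assuming \eqref{eq:N} and $\eps\ge N^{-1}$. Put
\[
\Lambda=\lceil\kappa m^{2s-1}\eps^{-2}\rceil,\qquad L_\ell=2^\ell\Lambda\quad(1\le\ell<m).
\]
For each level $\ell$ we cut time into blocks of length $L_\ell$. The level-$\ell$ part of the noise made in one block is paid back evenly during the next block.

Precisely, set $M_j=0$ for $j\le0$. For $i=1,\dots,N$, let $b_\ell(i)=L_\ell(\lceil i/L_\ell\rceil-1)$, which is less than $i$, and define
\[
g_i=-\sum_{\ell=1}^{m-1}\frac1{L_\ell}Q_\ell\big(M_{b_\ell(i)}-M_{b_\ell(i)-L_\ell}\big),\qquad
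h_i=\begin{cases}1+g_i&\text{if }\|g_i\|_\infty\le\eta,\\1&\text{otherwise.}\end{cases}
\]
Since $\int g_i=0$, the function $h_i$ is a probability density. Given the past, draw $\bX_i$ with density $h_i$, and put $M_i=M_{i-1}+\delta_{\bX_i}-h_i$. Then $(M_i)$ is a martingale of measures with total mass zero. Let
\[
P_n=\{\bX_1,\dots,\bX_n\},\qquad W_n=M_n+\sum_{i\le n}g_i .
\]
If $\|g_i\|_\infty\le\eta$ for all $i$, then $P_n^\circ=W_n$ for all $n\le N$.

For $0\le v<1$, put $n_\ell(v)=\max(0,L_\ell\lfloor n/L_\ell-v\rfloor)$. If $n=aL_\ell+r$ with $0\le r<L_\ell$, the level-$\ell$ terms of $g_1,\dots,g_n$ add up to
\[
-Q_\ell\Big(\big(1-\tfrac r{L_\ell}\big)M_{(a-1)L_\ell}+\tfrac r{L_\ell}M_{aL_\ell}\Big)=-\int_0^1Q_\ell M_{n_\ell(v)}\,dv .
\]
Hence
\begin{equation}\label{eq:W}
W_n=\int_0^1W_{n,v}\,dv,\qquad\text{where}\quad W_{n,v}=M_n-\sum_{\ell=1}^{m-1}Q_\ell M_{n_\ell(v)} .
\end{equation}

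\begin{lemma}\label{lem:Wdom}
For every $n\le N$ we have $e^{-2\eta}W_n\preceq_{N^{-8}}Z_n$.
\end{lemma}

\begin{proof}
Given $\bX_1,\dots,\bX_N$, define points $\bU_i$ independently as follows. With probability $e^{-\eta}$ let $\bU_i=\bX_i$. Otherwise draw $\bU_i$ with density $(1-e^{-\eta}h_i)/(1-e^{-\eta})$, which is nonnegative because $h_i\le1+\eta$. Given $(\bX_j,\bU_j)_{j<i}$, the point $\bX_i$ has density $h_i$, so $\bU_i$ is uniform. Thus the $\bU_i$ are independent and uniform, and
\begin{equation}\label{eq:U}
\E[\delta_{\bU_i}-\lambda\mid\bX_1,\dots,\bX_N]=e^{-\eta}(M_i-M_{i-1}).
\end{equation}

Fix $v$, and write $n_0=n$, $n_m=0$ and $n_\ell=n_\ell(v)$ for $1\le\ell<m$. The number $L_\ell\lfloor n/L_\ell-v\rfloor$ is the largest multiple of $L_\ell$ not exceeding $n-vL_\ell$. Since $L_{\ell+1}=2L_\ell$, we get $n_0\ge n_1\ge\dots\ge n_m$. Moreover $r_\ell=n_\ell-n_{\ell+1}$ is a multiple of $L_\ell$ for $\ell\ge1$. Regrouping the increments of $M$ in \eqref{eq:W} gives
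\[
W_{n,v}=\sum_{\ell=0}^{m-1}(\Id-\Pi_\ell)(M_{n_\ell}-M_{n_{\ell+1}}).
\]
So by \eqref{eq:U} we have $e^{-\eta}W_{n,v}\preceq_0\sum_\ell(\Id-\Pi_\ell)Z^{(\ell)}$, where the $Z^{(\ell)}$ are independent and $Z^{(\ell)}$ has the law of $Z_{r_\ell}$. For $\ell=0$ the projection has no effect, and $e^{-\eta}Z^{(0)}\preceq_0Z^{(0)}$. For $\ell\ge1$, either $r_\ell=0$ or Proposition \ref{prop:proj} applies. By Lemma \ref{lem:rules},
\[
e^{-2\eta}W_{n,v}\preceq_\delta Z_n,\qquad\delta=mN^7e^{-\kappa m/1024}\le N^{-8}.
\]
As $v$ varies, $(n_\ell(v))_\ell$ takes finitely many values. So \eqref{eq:W} is a finite convex combination, and Lemma \ref{lem:rules}(iii) finishes the proof.
\end{proof}

The next lemma is an application of a martingale inequality. Its proof is in the appendix.

\begin{lemma}\label{lem:conc1}
With probability at least $1-N^{-3}$, we have $\|g_i\|_\infty\le\eta$ for all $i\le N$ and $nD^*(P_n)\le Cm^{3s/2}/\eps$ for all $n\le N$.
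\end{lemma}

Together, these lemmas yield our first main result.

\begin{thm}\label{thm:seq}
Let $s\ge2$ and $0<\eps\le1$. There is an infinite random sequence of points, each uniform on $[0,1)^s$, whose initial segments $\tilde P_n$ have the following properties.
\begin{enumerate}
\item[(i)] For every $n\ge1$, the scheme $\tilde P_n$ is $(1+\eps)$-dominated.
\item[(ii)] With probability one, $D^*(\tilde P_n)\le C(\log n)^{3s/2}/(\eps n)$ for all $n\ge2$, where $C$ depends only on $s$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider first the $N$ points constructed above. For each $n\le N$, apply Lemma \ref{lem:clean} to $\xi=e^{-2\eta}W_n$ and $\zeta=Z_n$, with $\alpha=N^{-4}$. Let $G$ be the intersection of the $N$ resulting events with the event of Lemma \ref{lem:conc1}. Then $\Pr(G)\ge1-N^{-2}$, and $W_n=P_n^\circ$ on $G$. Condition on $G$, and apply one uniform shift modulo 1 to all the points. By \eqref{eq:const} we obtain a list of $N$ points all of whose initial segments are $(1+\eps)$-dominated sampling schemes with $nD^*\le Cm^{3s/2}/\eps$.

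Now concatenate independent lists with parameters $m_j=2^{j-1}m_1$ for $j\ge1$, where $m_1=\max(m_0(s),\lceil\log_2(1/\eps)\rceil)$. Part (i) holds because $\cx$ is preserved by independent sums. If the $n$th point belongs to the $j$th list, then
\[
nD^*(\tilde P_n)\le\sum_{i\le j}Cm_i^{3s/2}/\eps\le2Cm_j^{3s/2}/\eps .
\]
For $j\ge2$ we have $n>2^{m_{j-1}}$, so $m_j\le2\log_2n$. For $j=1$ and $n\ge1/\eps$ we have $m_1\le m_0(s)+1+\log_2n$. For $n<1/\eps$ the trivial bound $D^*\le1$ suffices. This proves (ii).
\end{proof}

\subsection{Completing a random sample to a net}

The feedback above balances the elementary intervals only approximately. To balance them exactly, we add small clusters of points to an independent sample. Each cluster can be switched between two positions.

\begin{defi}
Let $\bk\ne\mathbf 0$ have $p$ nonzero entries, let $\by\in[0,1)^s$ and let $\sigma=\pm1$. The \emph{cluster} $\Gamma_\bk(\by,\sigma)$ consists of the $2^{p-1}$ points $\bx$ with $\chi_\bk(\bx)=\sigma$ whose binary digits agree with those of $\by$, except possibly for the digits $x_{j,k_j}$ with $k_j\ge1$.
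\end{defi}

Let $R$ be the $\bk^-$-cell that contains $\by$. The cluster has one point in each $\bk$-cell of $R$ on which $\chi_\bk=\sigma$. For every $\bi$, the measure $A_\bi\Gamma_\bk(\by,\sigma)$ depends only on $\sigma$ and on the $\bi$-cell of $\by$. Moreover
\begin{equation}\label{eq:switch}
A_\bi\Gamma_\bk(\by,+1)=A_\bi\Gamma_\bk(\by,-1)\qquad\text{unless }\bk\le\bi .
\end{equation}
Indeed, if $k_j>i_j$, then flipping the digit $x_{j,k_j}$ exchanges the two clusters and preserves the $\bi$-cells.

Let $n=N=2^m$. Let $q$ be the smallest power of two with $q\ge\kappa m^s/\eps$, and define $t$ by $2^t=q^7$. We assume for now that $t<m$, which implies \eqref{eq:N} and $\eps\ge N^{-1}$. Put
\[
\ell=m-t,\qquad\cK=\{\bk:1\le|\bk|\le\ell\},\qquad a_\bk=n2^{-|\bk|},\qquad K_\bk=\frac{2a_\bk}q+\frac{a_\bk}{q^2}.
\]
For $\bk\in\cK$ we have $a_\bk\ge q^7$, so $a_\bk/q$ and $a_\bk/q^2$ are even integers. The set $P_n$ is built in two stages.

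\emph{Positions.} For each $\bk\in\cK$ and each $\bk^-$-cell $R$, draw $K_\bk$ uniform \emph{base points} in $R$. Each base point $\by$ will receive a sign $\sigma$ and contribute the cluster $\Gamma_\bk(\by,\sigma)$ to $P_n$. For a given $\bk$, these clusters form the \emph{batch} $B_\bk$, which has $2^{|\bk|-1}K_\bk\le2n/q$ points. The batches have at most $\eps n$ points in total. The other $n'$ points of $P_n$ are uniform on the cube and are called \emph{free}. All these draws are independent.

\emph{Signs.} Treat the vectors $\bk\in\cK$ in order of nondecreasing $|\bk|$. For each $\bk^-$-cell $R$, let
\[
c_{\bk,R}=\int_R\chi_\bk\,d(P_n-B_\bk).
\]
By \eqref{eq:switch}, the only signs that affect this number are those of the batches $B_\bi$ with $\bi\le\bk$ and $\bi\ne\bk$. These have already been chosen. Put the base points of $B_\bk$ in $R$ in an independent, uniformly random order. Give the first $a_\bk/q$ of them the sign $+1$ and the next $a_\bk/q$ the sign $-1$, and call their clusters \emph{fixed}. Give the last $a_\bk/q^2$ of them signs with sum $-2^{1-p}c_{\bk,R}$, the positive ones first, where $p$ is the number of nonzero entries of $\bk$. This makes $\int_R\chi_\bk\,dP_n=0$. If no such signs exist, use the sign $+1$ for all of these last points.

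Let $\cG_\bk$ be the $\sigma$-field generated by all the random orders and by the $\bk$-cells of all the free points and base points. By induction on $|\bk|$, the signs of $B_\bk$ are $\cG_\bk$-measurable. Given $\cG_\bk$, the base points of $B_\bk$ are independent and uniform in their $\bk$-cells. These two facts lead to the following estimate, which is proved in the appendix.

\begin{lemma}\label{lem:conc2}
With probability at least $1-N^{-3}$, we have $|c_{\bk,R}|\le a_\bk/q^2$ for all $\bk\in\cK$ and all $\bk^-$-cells $R$.
\end{lemma}

\begin{lemma}\label{lem:isnet}
On the event of Lemma \ref{lem:conc2}, the set $P_n$ is a $(t,m,s)$-net in base 2.
\end{lemma}

\begin{proof}
We show that $\Delta_\bk P_n=0$ for $\bk\in\cK$, by induction on $|\bk|$. It suffices to prove that $2^{1-p}c_{\bk,R}$ is an even integer, since the required signs then exist. Let $P'$ be obtained from $P_n$ by giving $B_\bk$ equally many signs $+1$ and $-1$ in each $\bk^-$-cell. By \eqref{eq:switch} and the induction hypothesis, $\Delta_\bi P'=0$ for all $\bi\le\bk$ other than $\mathbf 0$ and $\bk$. Hence $A_\bk P'=n\lambda+\Delta_\bk P'$. Since $\int_R\chi_\bk\,dP'=c_{\bk,R}$, each $\bk$-cell in $R$ contains $a_\bk\pm2^{-p}c_{\bk,R}$ points of $P'$. Therefore $2^{-p}c_{\bk,R}$ is an integer.
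\end{proof}

It remains to compare $P_n$ with independent points. The clusters that are not fixed depend on everything else in a complicated way. The random orders hide them among the fixed clusters, so that they enter only with a small weight.

\begin{lemma}\label{lem:netdom}
Let $r=\lfloor\eps n\rfloor$ and $\zeta=Z_n+2^{s-1}Z'_r$. Then $e^{-2\eta}(\Id-\Pi_\ell)P_n\preceq_{N^{-8}}\zeta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $V$ be a sum of the clusters of $B_\bk$ with $\cG_\bk$-measurable weights in $[0,1]$. We claim that
\begin{equation}\label{eq:batch}
(\Id-A_\bk)V\preceq_{N^5e^{-q}}2^{s-1}Z_{r_\bk},\qquad\text{where}\quad r_\bk=2^{|\bk|+1}K_\bk\le6n/q .
\end{equation}
Independently for each cluster, of weight $w$ say, select one of its points uniformly with probability $w2^{p-s}$, and select nothing otherwise. Let $Y$ be the set of selected points. Its conditional expectation, given the whole construction, is $2^{1-s}V$. Distinct points of $Y$ come from distinct base points. So, given $\cG_\bk$ and the $\bk$-cells of the selected points, these points are independent and uniform in their cells. Each $\bk$-cell contains at most $K_\bk$ of them, while $r_\bk2^{-|\bk|}=2K_\bk$. By \eqref{eq:chern}, Lemma \ref{lem:refill} applies with $\beta=e^{-K_\bk/6}\le e^{-q}$. This proves \eqref{eq:batch}, because $2^{s-1}\le N$.

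\emph{Step 2.} Let $F_\bk$ be the sum of the fixed clusters of $B_\bk$, and let $S$ be the set of free points. The measure $F_\bk$ depends only on the base points and orders of $B_\bk$. Hence $S$ and the $F_\bk$ are independent.

Let $\cF$ be generated by the free points, the base points and all the signs. Given the positions, a feasible assignment of signs occurs exactly when, for each $\bk$ and $R$, the order arranges these signs in the prescribed pattern. So, given $\cF$, each order is uniform among those with this property. In $R$, at most $a_\bk/q+a_\bk/q^2$ base points of $B_\bk$ carry a given sign, and $a_\bk/q$ of them have fixed clusters. Thus each cluster is fixed with conditional probability at least $1-1/q$, and this probability depends only on the signs of $B_\bk$. Consequently
\[
B_\bk=\E[F_\bk\mid\cF]+q^{-1}V_\bk ,
\]
where both $F_\bk$ and $V_\bk$ are of the form treated in Step 1.

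\emph{Step 3.} For $\bk\in\cK$ we have $(\Id-\Pi_\ell)A_\bk=0$. Hence $(\Id-\Pi_\ell)P_n=(\Id-\Pi_\ell)\xi$, where
\[
\xi=\E\Big[S^\circ+\sum_{\bk\in\cK}(\Id-A_\bk)F_\bk\Bigm|\cF\Big]+\frac1q\sum_{\bk\in\cK}(\Id-A_\bk)V_\bk .
\]
Note that $n'\le n$ and $\sum_\bk r_\bk\le6m^sn/q\le\eps n/2\le r$. By \eqref{eq:batch} and rules (i), (ii) and (iv) of Lemma \ref{lem:rules}, the conditional expectation is $\preceq_{N^6e^{-q}}\zeta$. The same holds for each $(\Id-A_\bk)V_\bk$. Since $1+|\cK|/q\le e^\eta$, rules (iii)--(v) give
\[
e^{-\eta}(\Id-\Pi_\ell)P_n\preceq_{N^8e^{-q}}(\Id-\Pi_\ell)\zeta .
\]
Finally, apply Proposition \ref{prop:proj} to $Z_n$ and to $Z'_r$ with $\Lambda=\eps q^7/2$. This is allowed because $2^\ell\Lambda=\eps n/2\le r$. Since $\Lambda\eta^2/(16m^{2s-2})\ge q$, we obtain $e^{-\eta}(\Id-\Pi_\ell)\zeta\preceq_{N^8e^{-q}}\zeta$. The total error is at most $2N^8e^{-q}\le N^{-8}$.
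\end{proof}

Our second main result follows.

\begin{thm}\label{thm:net}
Let $s\ge2$, $m\ge1$, $n=2^m$ and $0<\eps\le1$. There are an integer $t\le7\log_2(m^s/\eps)+C$ and a sampling scheme $\tilde P_n$ that is almost surely a $(t,m,s)$-net in base 2 and satisfies
\begin{equation}\label{eq:net}
\tilde P_n^\circ\cx(1+\eps)\big(Z_n+2^{s-1}Z'_{\lfloor\eps n\rfloor}\big).
\end{equation}
In particular, $\tilde P_n$ is $2^{s-1}(1+\eps)^2$-dominated.
\end{thm}

\begin{proof}
If $q^7\ge n$, take $t=m$ and use independent points. Otherwise, apply Lemma \ref{lem:clean} to the relation of Lemma \ref{lem:netdom}, with $\alpha=N^{-4}$. Let $G$ be the intersection of $G_0$ with the event of Lemma \ref{lem:conc2}. Then $\Pr(G)\ge1-N^{-2}$. On $G$ the set $P_n$ is a net, so $(\Id-\Pi_\ell)P_n=P_n^\circ$. Condition on $G$ and apply a nested uniform scramble. Then \eqref{eq:net} follows from \eqref{eq:const}. For the last assertion, Lemma \ref{lem:rules} gives
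\[
Z_n+2^{s-1}Z'_r\preceq_02^{s-1}Z_{n+r}\preceq_02^{s-1}(1+\eps)Z_n .\qedhere
\]
\end{proof}

\begin{remark}
The proofs give some additional information.
\begin{enumerate}
\item The only step that is not explicit is the conditioning on $G$. It changes the law of a list or net of $N$ points by at most $N^{-2}$ in total variation.
\item By Lemmas \ref{lem:conc2} and \ref{lem:isnet}, an independent sample of $\lfloor(1-\eps)n\rfloor$ points can be completed to an exact $(t,m,s)$-net with probability at least $1-n^{-3}$. The results of \cite{DFGR,EJJ,SV} place an independent sample close to a set of small discrepancy, but they do not give exact equidistribution.
\end{enumerate}
\end{remark}

\section{Consequences and limits of domination}\label{sec:use}

We first spell out some of the Monte Carlo guarantees that the two constructions inherit.

\begin{cor}\label{cor:seq}
For every $n$, the sequence of Theorem \ref{thm:seq} has the following properties.
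\begin{enumerate}
\item[(i)] For real integrable $f$ and $p\ge1$, we have $\E|\hat\mu_n-\mu(f)|^p\le(1+\eps)^p\,\E|\hat\mu_{mc,n}-\mu(f)|^p$.
\item[(ii)] If $f$ takes values in an interval of length $\omega$, then for $x>0$
\[
\Pr(|\hat\mu_n-\mu(f)|\ge x)\le2\exp\Big(-\frac{2nx^2}{(1+\eps)^2\omega^2}\Big).
\]
\item[(iii)] For every countable class of integrable functions, $\E\sup_f|\tilde P_n^\circ f|\le(1+\eps)\,\E\sup_f|Z_nf|$. In particular $\E D^*(\tilde P_n)\le c\sqrt{s/n}$ with an absolute constant $c$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $\varphi(y)=|y|^p$. For (ii), take $\varphi(y)=e^{zy}$, and use the bound $\E e^{zZ_nf}\le e^{nz^2\omega^2/8}$ from \cite{Hoe} together with Markov's inequality. For (iii), apply the maximum norm to finitely many functions and pass to the limit by monotone convergence. The last claim follows because independent points have expected star discrepancy $O(\sqrt{s/n})$, with an absolute constant \cite{HNWW}.
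\end{proof}

\begin{cor}
Let $\gamma=(1+\eps)^2(1+4^{s-1}\eps)$. For real square-integrable $f$, put $f_0=f-\Pi_{m-t}f$. The nets of Theorem \ref{thm:net} satisfy
\[
\mathrm{Var}(\hat\mu_n)\le\frac{\gamma\|f_0\|_2^2}n\le\gamma\,\mathrm{Var}(\hat\mu_{mc,n}).
\]
If $f$ or $f_0$ takes values in an interval of length $\omega$, then $\Pr(|\hat\mu_n-\mu(f)|\ge x)\le2\exp(-2nx^2/(\gamma\omega^2))$. In particular, let $\eps$ be fixed, and suppose that the mixed partial derivatives of $f$ of order at most one in each variable are continuous on $[0,1]^s$. Then the error has sub-Gaussian tails on the scale $n^{-3/2}(\log n)^{8s-1}$.
\end{cor}

\begin{proof}
A net integrates $\Pi_{m-t}f$ exactly, so $\tilde P_n^\circ f=\tilde P_n^\circ f_0$. Now apply \eqref{eq:net} with $\varphi(y)=y^2$ and with $\varphi(y)=e^{zy}$. For smooth $f$, each value of $\Delta_\bk f$ is, up to a bounded factor, an average of mixed differences with steps $2^{-k_j}$. Hence $\|\Delta_\bk f\|_\infty=O(2^{-|\bk|})$, and $\|f_0\|_\infty=O(m^{s-1}2^{t-m})=O(m^{8s-1}/n)$.
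\end{proof}

\begin{remark}
The quality measure $C_b(\bk;P_n)$ of \cite{WLD} equals $b^{|\bk|}$ times the proportion of pairs of distinct points that share an elementary $\bk$-interval in base $b$. Summing the variance bound of Corollary \ref{cor:seq}(i) over the indicators of these intervals gives
\[
\E\,C_b(\bk;\tilde P_n)\le1+(2\eps+\eps^2)\frac{b^{|\bk|}-1}{n-1}.
\]
So the sequence of Theorem \ref{thm:seq} satisfies $\E\,C_b(\bk;\tilde P_n)\le(1+\eps)^2$ in every base $b$, as long as $b^{|\bk|}\le n$.
\end{remark}

We turn to lower bounds. They rest on the fact that a dominated scheme must resemble a large subset of an independent sample.

\begin{lemma}\label{lem:subset}
Fix a finite family $\mathcal J$ of elementary intervals in base $b$ and a number $K\ge0$. Call a point set \emph{admissible} if it has at most $K$ points in each member of $\mathcal J$. Suppose that $P_n$ is $c$-dominated and almost surely admissible. Then the largest admissible subset of $n$ independent uniform points has expected size at least $n/c$.
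\end{lemma}

\begin{proof}
Divide $[0,1)^s$ into $d$ equal cubes in such a way that each member of $\mathcal J$ is a union of cubes. Let $f$ be the vector of their indicators. Let $\varphi(z)=\max_T\sum_{I\in T}z_I$, where $T$ ranges over the sets of at most $n$ cubes whose centers form an admissible set. Taking for $T$ the cubes occupied by $P_n$ gives $\varphi(P_n^\circ f)\ge n-n^2/d$.

If the independent points lie in distinct cubes, then $\varphi(Z_nf)$ is at most the size of their largest admissible subset. The contrary event has probability at most $n^2/d$, and $\varphi(Z_nf)\le n$ always holds. Use $\E\varphi(P_n^\circ f)\le c\,\E\varphi(Z_nf)$ and let $d\to\infty$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $P_n$ be a sampling scheme in dimension $s\ge2$.
\begin{enumerate}
\item[(i)] If $P_n$ is $(1+\eps)$-dominated and $D^*(P_n)\le D/n$ almost surely, then
\[
D\ge\min\Big(\frac1{576\eps},\frac{\sqrt n}{34}\Big).
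\]
\item[(ii)] If $P_n$ is $c$-dominated, with $c\ge1$, and is almost surely a $(t,m,s)$-net in base $b$, then $b^t\ge c'\log m$, where $c'>0$ depends only on $b$ and $c$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We have $D\ge1/2$, as for every point set. Assume that $D<\sqrt n/34$. Then there is a $j\ge1$ such that $a=n2^{-j}$ satisfies $(24D)^2\le a<2(24D)^2$. Let $\mathcal J$ consist of the $(j,0,\dots,0)$-cells, and let $K=a+2D$, so that $P_n$ is admissible. Let $H$ be binomial with parameters $(n,2^{-j})$. Lemma \ref{lem:subset} gives $2^j\,\E(H-K)_+\le\eps n$, and hence
\[
\E(H-a)_+\le2D+\eps a .
\]
The variance $u$ of $H$ is at least $a/2\ge1$, and its fourth central moment is at most $4u^2$. H\"older's inequality gives $\E|H-a|\ge\sqrt u/2$, so $\E(H-a)_+\ge\sqrt a/6\ge4D$. Therefore $2D\le\eps a\le1152\,\eps D^2$.

(ii) Let $K=b^t$ and $\ell=m-t$, and let $\mathcal J$ consist of the elementary intervals of volume $b^{-\ell}$. Let $r$ be the least integer with $b^r\ge4c$. We bound the probability that $n_1=\lceil n/(2c)\rceil$ independent uniform points are admissible.

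Reveal all coordinates except the first. Then reveal the base $b$ digits of the first coordinate, $r$ at a time. Before step $j$, where $1\le j\le\lfloor\ell/r\rfloor$, we know which elementary $((j-1)r,\ell-jr,0,\dots,0)$-interval contains each point. There are $n/(Kb^r)$ such intervals. Within each of them, form as many disjoint groups of $K+1$ points as possible. At most $n/b^r\le n/(4c)$ points are left over, so there are at least $n/(8cK)$ groups. Independently for each group, the next $r$ digits of all its points coincide with probability $b^{-rK}$, and in that case the set is not admissible. Hence the $n_1$ points are admissible with probability at most
\[
\exp\Big(-\Big\lfloor\frac\ell r\Big\rfloor\frac{n}{8cKb^{rK}}\Big).
\]
By Lemma \ref{lem:subset}, $n$ independent points contain an admissible subset of size $n_1$ with probability at least $1/(2c)$. There are at most $2^n$ subsets, so $\lfloor\ell/r\rfloor\le8cKb^{rK}\log(4c)$. Since $m\le\ell+K$, it follows that $\log m\le K/c'$ for a suitable $c'$.
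\end{proof}

Part (i) shows that the dependence on $\eps$ in Theorem \ref{thm:seq} is sharp up to logarithmic factors when $\eps\ge n^{-1/2}$. It also shows that a 1-dominated scheme cannot guarantee discrepancy $o(n^{-1/2})$. A similar barrier for moving points of a sample is discussed in \cite{SV}. By part (ii), no scrambling of a Sobol', Faure or Niederreiter sequence in its own base is $c$-dominated with a fixed $c$. Both lower bounds use the vector-valued integrands allowed by Definition \ref{def:dom}.

\section{Conclusion}\label{sec:conc}

We have shown that an equal-weight, extensible rule can have discrepancy $n^{-1+o(1)}$ and still be within a factor $1+\eps$ of Monte Carlo for every integrand, every sample size and every convex loss. Exact $(t,m,s)$-nets can have the same property with a constant factor, provided that $t$ grows slowly with $m$.

Several questions remain. The exponent $3s/2$ in Theorem \ref{thm:seq} is larger than the exponent $s$ of the classical sequences. Most of this loss comes from treating the partitions one at a time in Proposition \ref{prop:proj}, and we do not know the best exponent. The factor $2^{s-1}$ in Theorem \ref{thm:net} is the size of the largest cluster, and we do not know whether exact nets with $t=O(\log m)$ can be $(1+\eps)$-dominated. The smallest $t$ compatible with a constant factor lies between the orders $\log\log m$ and $\log m$. Finally, our parameters were chosen to keep the proofs short, so the discrepancy bounds improve on independent sampling only for very large $n$. It would be useful to tune the constructions for practical sample sizes.

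\appendix
\section*{Appendix}

Both proofs use Freedman's form of Bernstein's inequality \cite{Fre}. Let $\Sigma$ be a sum of martingale differences that are bounded by $\beta$ in absolute value and whose conditional variances add up to at most $u$. Then for $x>0$,
\begin{equation}\label{eq:freed}
\Pr(|\Sigma|>x)\le2\exp\Big(-\frac{x^2}{2u+\beta x}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conc1}]
Let $\psi_j$ be deterministic functions with $\sum_j\|\psi_j\|_2^2\le u$ and $\|\psi_j\|_\infty\le\beta$. Since $h_j\le2$, inequality \eqref{eq:freed} gives
\begin{equation}\label{eq:mart}
\Pr\Big(\Big|\sum_j(M_j-M_{j-1})\psi_j\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{4u+2\beta x}\Big).
\end{equation}
Note also that $\Lambda\ge\kappa m^{s+1}\eps^{-2}$, because $s\ge2$.

Fix $i$ and $\bx$. The kernel of $Q_\ell$ is symmetric, so $g_i(\bx)$ is a sum of the form appearing in \eqref{eq:mart}. Here $\psi_j=-\sum_\ell L_\ell^{-1}Q_\ell\delta_\bx$, where the sum is over the levels with $b_\ell(i)-L_\ell<j\le b_\ell(i)$. By orthogonality and \eqref{eq:norms},
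\[
\sum_j\|\psi_j\|_2^2\le\sum_{\ell=1}^{m-1}\frac{\|Q_\ell\delta_\bx\|_2^2}{L_\ell}\le\frac{m^s}\Lambda,\qquad\|\psi_j\|_\infty\le\frac{m^s}\Lambda .
\]
Hence
\[
\Pr(|g_i(\bx)|>\eta)\le2\exp\big(-\eta^2\Lambda/(6m^s)\big)\le2e^{-\kappa m/384}.
\]
The function $g_i$ is constant on each of the $N^s$ dyadic cubes of side $1/N$. By a union bound, for large $\kappa$ we have $\|g_i\|_\infty\le\eta$ for all $i\le N$, except with probability $N^{-3}/2$.

Next, fix $n\le N$ and an anchored box $B$. By \eqref{eq:W}, the number $W_n(B)$ is a sum of the form appearing in \eqref{eq:mart}, over $j\le n$, with
\[
\psi_j=1_B-\lambda(B)-\sum_{\ell=1}^{m-1}w_{j,\ell}\,Q_\ell1_B .
\]
Here $w_{j,\ell}\in[0,1]$ is the measure of the set of $v$ with $j\le n_\ell(v)$. It equals 1 when $j\le n-2L_\ell$. By \eqref{eq:norms} we have $\|\psi_j\|_\infty\le2m^s$ and
\[
\sum_j\|\psi_j\|_2^2\le\sum_{\ell=1}^{m-1}2L_\ell\,\frac{(\ell+1)^{s-1}}{2^\ell}+N\sum_{\ell\ge m}\frac{(\ell+1)^{s-1}}{2^\ell}\le C\Lambda m^s .
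\]
Take $x=C'\sqrt{\Lambda m^{s+1}}$ in \eqref{eq:mart}, and note that $x\ge C'm^{s+1}$. If $C'$ is large enough in terms of $s$, the resulting probability is at most $N^{-s-4}/2$. So, except with probability $N^{-3}/2$, we have $|W_n(B)|\le x$ for all $n\le N$ and all anchored boxes with corner in $N^{-1}\mathbb Z^s$.

Outside the two exceptional events we have $P_n^\circ=W_n$. Every anchored box lies between two such grid boxes whose volumes differ by at most $s/N$. Therefore $nD^*(P_n)\le x+s\le Cm^{3s/2}/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc2}]
Fix $\bk$ and $R$. Write $c_{\bk,R}$ as a sum of at most $m^s\le q$ contributions, one from the free points and one from each batch $B_\bi$ with $\bi\ne\bk$. We show that each contribution is unlikely to exceed $a_\bk/q^3$ in absolute value.

\emph{Case 1: the free points.} Their contribution is a sum of independent centered terms bounded by 1. Its variance is at most $n\lambda(R)\le2^sa_\bk$.

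\emph{Case 2: a batch $B_\bi$ with $\bk\le\bi$.} Since $\bi\ne\bk$, we do not have $\bi\le\bk$. By \eqref{eq:switch}, the measure $A_\bk B_\bi$ is unchanged if each cluster is replaced by the average of its two positions. The resulting measure gives the same mass $K_\bi/2$ to every $\bi$-cell. Thus $A_\bk B_\bi$ is a multiple of $\lambda$, and the contribution is zero.

\emph{Case 3: a batch $B_\bi$ with $k_j>i_j$ for some $j$.} Condition on $\cG_\bi$. The signs of $B_\bi$ are then known, and its base points are independent and uniform in their $\bi$-cells. Flipping the digit $y_{j,k_j}$ of a base point preserves its conditional law, and it flips the same digit in every point of the cluster. This preserves membership in $R$ and changes the sign of $\chi_\bk$. So the clusters contribute independent symmetric terms, each bounded by $2^{s-1}$.

The sum of the variances of these terms is at most $2^{s-1}\E[B_\bi(R)\mid\cG_\bi]$. Each $\bi$-cell contains at most $K_\bi$ points of $B_\bi$, and each of these points is conditionally uniform in the cell. Hence $\E[B_\bi(R)\mid\cG_\bi]\le2^{|\bi|}K_\bi\lambda(R)\le n\lambda(R)$. The variance is therefore at most $4^sa_\bk$.

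In all cases, by \eqref{eq:freed}, the contribution exceeds $a_\bk/q^3$ in absolute value with probability at most
\[
2\exp\Big(-\frac{a_\bk}{3\cdot4^sq^6}\Big)\le2\exp\Big(-\frac q{3\cdot4^s}\Big).
\]
There are at most $N^3$ choices of $\bk$, $R$ and the contribution. Since $q\ge\kappa m$, a union bound proves the lemma for large $\kappa$.
\end{proof}

\end{document}
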